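# A linear-algebra proof that every abelian group is $K_0$ of a purely infinite simple regular ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara, Goodearl and Pardo proved that every countable abelian group with a distinguished element is $(K_0(R),[R])$ for a purely infinite simple von Neumann regular algebra $R$ over any prescribed field. We give a short proof that uses only linear algebra, together with the continuity and Morita invariance of $K_0$. The proof works for abelian groups of any cardinality.

## 1. Introduction

All algebras are unital. A ring $R$ is *regular* if $a\in aRa$ for every $a\in R$. Idempotents $p,q$ are *equivalent*, written $p\sim q$, if $pR\cong qR$. This holds exactly when $p=ba$ and $q=ab$ for some $a\in qRp$ and $b\in pRq$. An idempotent $p$ is *infinite* if it is a sum $p'+p''$ of orthogonal idempotents with $p'\sim p$ and $p''\ne0$. A simple ring is *purely infinite* if every nonzero right ideal contains an infinite idempotent.

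**Theorem.** *Let $k$ be a field, $G$ an abelian group, and $u\in G$. There is a purely infinite simple regular $k$-algebra $R$ with an isomorphism $K_0(R)\cong G$ sending $[R]$ to $u$.*

### Previous proofs

For countable $G$ this is the main theorem of Ara, Goodearl and Pardo [AGP, Theorem 8.4], an analogue of a theorem of Rørdam on C\*-algebras [Rø]. I know of two earlier routes to it.

1. The original proof realizes cyclic groups by universal localizations of algebras of noncommutative rational series, and by a limit of related algebras. It proves their regularity using the theory of Cohn and Schofield, and computes their $K_0$. It then lifts homomorphisms between cyclic groups to algebra homomorphisms, in four cases. Finally it takes a direct limit over a tower of transcendental extensions of $k$.

2. As explained in [A, §2], one can combine the regular algebra of a quiver, due to Ara and Brustenga [AB], with results on graph monoids [AMP] and Szymański's realization of countable groups by graphs [Sz]. This route also rests on universal localization. Its latest extension, by Ara, Bosa, Cantier, Pardo and Vilalta [ABCPV], realizes a much larger class of countable monoids and again uses Szymański's graphs.

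### What is new

The proof below treats all groups at once. It needs no localization, power series, graphs, structure theory of abelian groups, or lifting of homomorphisms, and it uses no result from the papers above. It also removes the countability hypothesis. To my knowledge, the theorem for arbitrary $G$ is new.

Apart from linear algebra and the definition of $K_0$, we use two textbook facts (see [We, Chapter II, §2]):

* $K_0$ commutes with direct limits of rings.
* If $e$ is an idempotent of a ring $S$ with $SeS=S$, then $eSe$ is Morita equivalent to $S$, and $K_0(eSe)\cong K_0(S)$ with $[eSe]\mapsto[eS]$.

We write $[p]$ for the class of $pR$ in $K_0(R)$.

The proof occupies §§2–4. Section 5 recovers two side conclusions of [AGP], including that $R$ can be taken countable when $k$ and $G$ are.

### The idea

Let $V$ be an infinite-dimensional vector space. Then $\operatorname{End}(V)$ is regular and has zero $K_0$. Let it act on $V\otimes k^n$, and adjoin operators of finite rank. A rank-one idempotent of $\operatorname{End}(V)$ now splits into $n$ equivalent pieces, so the class $x$ of one piece satisfies $nx=0$.

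Replacing $k^n$ by $G$-graded spaces, we impose all the relations of $G$ in this way. This gives a regular algebra $A\supseteq\operatorname{End}(V)$ with $K_0(A)\cong G$. The algebra $A$ also embeds back into $\operatorname{End}(V)$, by a map $\pi$ that is necessarily zero on $K_0$. Iterating $a\mapsto a\oplus\pi(a)$ makes the algebra purely infinite simple and leaves $K_0$ unchanged.

Several of the devices are classical. Lemma 1 is the Eilenberg swindle, and Lemma 3 uses McCoy's trick. The invariant in §3 is a weighted form of the essential codimension of Brown, Douglas and Fillmore [BDF]. Connecting maps of the form "identity plus a representation" are familiar from Goodearl's C\*-algebras [Go]. Repeating a representation infinitely often to give every nonzero element full rank is an old idea; see [Weh, Proposition 2.3].

## 2. A regular algebra of operators

All vector spaces and tensor products are over $k$. A *graded space* is a space $P=\bigoplus_{g\in G}P_g$, and a *graded map* is a linear map that preserves degrees. The *weight* of a finite-dimensional graded space is
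$$w(P)=\sum_{g\in G}(\dim P_g)\,g\ \in G .$$
It is additive on short exact sequences.

Let $\mathcal W$ be a set of representatives for the isomorphism classes of nonzero finite-dimensional graded spaces of weight $0$. Let $V$ be an ungraded space of dimension $\kappa=\max(|G|,\aleph_0)$. Put
$$U=\bigoplus_{W\in\mathcal W}V\otimes W,\qquad\text{graded by}\qquad U_g=\bigoplus_{W\in\mathcal W}V\otimes W_g .$$
Each $U_g$ is nonzero, because a plane with basis vectors of degrees $g$ and $-g$ has weight $0$. Since $|\mathcal W|\le\kappa$, we have $\dim U=\kappa$.

Let $C$ be the algebra of all operators on $U$ of the form
$$\bigoplus_W c_W\otimes 1_W,\qquad c_W\in\operatorname{End}(V).$$
It is a direct product of copies of $\operatorname{End}(V)$, so it is regular.

A *block subspace* of $U$ is a subspace $\bigoplus_W L_W\otimes W$, where each $L_W$ is a subspace of $V$. Block subspaces are graded. The following properties are seen by looking at one $W$ at a time.

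* **(B1)** Sums and intersections of block subspaces are block subspaces. So are their images and preimages under elements of $C$.
* **(B2)** Every block subspace is $eU$ for some idempotent $e\in C$.
* **(B3)** Every finite-dimensional subspace of $U$ lies in a finite-dimensional block subspace.
* **(B4)** If $N'\subseteq N$ are block subspaces and $N/N'$ is finite-dimensional, then $w(N/N')=0$. Indeed, $N/N'\cong\bigoplus_W(L_W/L'_W)\otimes W$ is a finite direct sum of members of $\mathcal W$.

**Definition.** Let $A$ be the set of graded operators on $U$ that agree with some element of $C$ on some block subspace of finite codimension in $U$.

Suppose that $a=c$ on $M$ and $a'=c'$ on $M'$, as in the definition. Then $a+a'=c+c'$ on $M\cap M'$, and $aa'=cc'$ on $M'\cap (c')^{-1}(M)$. Both of these are block subspaces of finite codimension. Hence $A$ is a $k$-algebra containing $C$.

**Lemma 1.** *For every idempotent $e\in C$ we have $eA\oplus A\cong A$, so $[e]=0$ in $K_0(A)$. Moreover, there are $s_1,s_2,t_1,t_2\in C$ with*
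$$t_is_j=\delta_{ij},\qquad s_1t_1+s_2t_2=1 .$$

*Proof.* Write $eU=\bigoplus_W L_W\otimes W$. Since $V$ is infinite-dimensional, $L_W\oplus V\cong V$ for each $W$. These isomorphisms give $eC\oplus C\cong C$, and hence $eA\oplus A\cong A$. Taking $e=1$ gives $C\oplus C\cong C$, which provides the $s_i$ and $t_i$. ∎

**Lemma 2.** *Let $P\subseteq U$ be a finite-dimensional graded subspace. Every graded map $h:P\to U$ extends to an element of $A$ with image $hP$.*

*Proof.* By (B3) and (B2), there is a finite-rank idempotent $f\in C$ with $P\subseteq fU$. Let $r:U\to P$ be a graded projection. Then $hrf$ extends $h$ and has image $hP$. It belongs to $A$ because it vanishes on $\ker f$, a block subspace of finite codimension. ∎

**Lemma 3.** *The algebra $A$ is regular.*

*Proof.* Let $a\in A$ agree with $c\in C$ on a block subspace of finite codimension. Choose $c'\in C$ with $cc'c=c$. Then $b=a-ac'a$ agrees with $c-cc'c=0$ on a subspace of finite codimension, so $bU$ is finite-dimensional.

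By Lemma 2, a graded section of $b:U\to bU$ extends to some $z\in A$. Then $b=bzb$. Since $b\in aA\cap Aa$, we get $a=ac'a+bzb\in aAa$. ∎

## 3. The Grothendieck group of $A$

**Proposition 4.** *There is an isomorphism $d:K_0(A)\to G$. Every element of $K_0(A)$ is the class of a nonzero idempotent of $A$.*

*Proof.* By Lemma 1, $A\oplus A\cong A$ and $[A]=0$. So every finitely generated projective right $A$-module is isomorphic to $pA$ for an idempotent $p\in A$. Every element of $K_0(A)$ has the form $[p]-n[A]=[p]$.

*Definition of $d$.* Let $p\in A$ be an idempotent. If $p$ agrees with $c\in C$ on a block subspace $M$ of finite codimension, then $pM=cM$ is a block subspace of finite codimension in $pU$. Choose any block subspace $N\subseteq pU$ of finite codimension in $pU$, and put
$$d(p)=w(pU/N).$$
This does not depend on $N$. Indeed, given two choices, (B4) shows that replacing either one by their intersection leaves the value unchanged.

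*Invariance.* If $p\sim q$, then some $a\in A$ restricts to a graded isomorphism $pU\to qU$. Shrinking $N$, we may assume that $a$ agrees on $N$ with an element of $C$. Then $aN$ is a block subspace and $qU/aN\cong pU/N$. Hence $d(p)=d(q)$.

*Additivity.* A decomposition of $pA$ into two direct summands corresponds to a decomposition $p=p_1+p_2$ into orthogonal idempotents. Then $pU=p_1U\oplus p_2U$. Choosing $N_i$ for $p_i$ and $N_1\oplus N_2$ for $p$ gives $d(p)=d(p_1)+d(p_2)$. Thus $d$ induces a homomorphism $K_0(A)\to G$.

*Surjectivity.* Given $g\in G$, choose a line $P\subseteq U_g$. By Lemma 2, the identity map of $P$ extends to some $p\in A$ with image $P$. This $p$ is a nonzero idempotent, and $d(p)=w(P)=g$.

*Injectivity.* Suppose $d(p)=0$. Choose $N$ as above, and write $N=eU$ with $e\in C$ idempotent. Then $pe=e$. It follows that $q=(1-e)p$ is an idempotent and that
$$pA=eA\oplus qA .$$
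Since $\ker(1-e)=N$, we have $qU\cong pU/N$, which is finite-dimensional of weight $0$. So $qU$ is zero or isomorphic to some $W\in\mathcal W$. In either case it is isomorphic, as a graded space, to a block subspace: take $0$, or $kv\otimes W$ with $0\ne v\in V$. Write this block subspace as $fU$ with $f\in C$ idempotent.

By Lemma 2, a graded isomorphism $qU\to fU$ and its inverse extend to elements $a,b\in A$. The elements $faq$ and $qbf$ show that $q\sim f$. Therefore $[p]=[e]+[f]=0$ by Lemma 1. ∎

## 4. Proof of the Theorem

Fix a linear isomorphism $U\otimes V\cong V$, ignoring the grading. Let $\pi:A\to C$ be the composite of the unital algebra homomorphisms
$$A\xrightarrow{\ a\,\mapsto\, a\otimes 1\ }\operatorname{End}(U\otimes V)\cong\operatorname{End}(V)\xrightarrow{\ \text{diagonal}\ }C .$$
If $a\neq0$, then $a\otimes1$ has rank $\kappa$. An operator $T$ of rank $\kappa$ on $V$ satisfies $xTy=1$ for suitable $x,y\in\operatorname{End}(V)$: let $y$ map $V$ isomorphically onto a complement of $\ker T$, and let $x$ be a left inverse of $Ty$. Hence
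$$\text{for each nonzero }a\in A\text{ there are }x,y\in C\text{ with }x\,\pi(a)\,y=1. \tag{1}$$

Using the elements from Lemma 1, define a unital algebra endomorphism of $A$ by
$$\varphi(a)=s_1\,a\,t_1+s_2\,\pi(a)\,t_2 .$$
It is injective, since $t_1\varphi(a)s_1=a$.

For an idempotent $p\in A$, the two summands of $\varphi(p)$ are orthogonal idempotents. The first is equivalent to $p$. The second lies in $C$, so its class is $0$. Thus $\varphi$ induces the identity on $K_0(A)$.

Now put
$$S=\varinjlim\bigl(A\xrightarrow{\ \varphi\ }A\xrightarrow{\ \varphi\ }A\xrightarrow{\ \varphi\ }\cdots\bigr),$$
and identify $A$ with the first term. The algebra $S$ is regular by Lemma 3, and the inclusion induces an isomorphism $K_0(A)\cong K_0(S)$. Since $t_2\varphi(a)s_2=\pi(a)$, statement (1) gives:
$$\text{for each nonzero }a\in S\text{ there are }x,y\in S\text{ with }xay=1. \tag{2}$$

By Proposition 4, choose a nonzero idempotent $e\in A$ with $d(e)=u$. Set
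$$R=eSe .$$
This algebra is regular, because $a=aba$ with $a\in R$ implies $a=a(ebe)a$. By (2) we have $SeS=S$, so
$$(K_0(R),[R])\cong(K_0(S),[e])\cong(G,u).$$

Finally, let $0\ne a\in R$, and take $x,y$ as in (2). Replacing them by $xe$ and $ey$, we may assume $x\in Se$ and $y\in eS$. Then $ex,ye\in R$ and $(ex)a(ye)=e$, so $R$ is simple.

Define $\theta:S\to aR$ by $\theta(r)=ayrx$. This map is additive, and it is multiplicative because $xay=1$. It is injective because $x\,\theta(r)\,ay=r$. The idempotent $1=s_1t_1+s_2t_2$ is infinite in $S$, so $\theta(1)\in aR$ is an infinite idempotent of $R$. Hence $R$ is purely infinite. ∎

## 5. Two complements

Neither statement is needed for the Theorem. The first recovers [AGP, Remark 8.5].

**Corollary 5.** *In the Theorem one can take $|R|\le\lambda:=\max(|k|,|G|,\aleph_0)$. In particular, $R$ can be taken countable when $k$ and $G$ are countable.*

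*Proof.* Let $R$ be as in §4. We choose subalgebras $R_0\subseteq R_1\subseteq\cdots$ of $R$, each of cardinality at most $\lambda$. Let $R_0$ contain the entries of a family of idempotent matrices whose classes generate $K_0(R)$. Obtain $R_{n+1}$ from $R_n$ by adjoining the following elements of $R$:

* for each nonzero $a\in R_n$, finitely many elements witnessing that $a\in aRa$, that $1\in RaR$, and that $aR$ contains an infinite idempotent;
* for each pair of idempotent matrices over $R_n$ that are equivalent over $R$, the entries of two matrices implementing the equivalence.

The union $R'$ is a purely infinite simple regular algebra with $|R'|\le\lambda$. The map $K_0(R')\to K_0(R)$ sends $[R']$ to $[R]$, and it is surjective by the choice of $R_0$.

Suppose that idempotent matrices $p,q$ over $R'$ have the same class in $K_0(R)$. Then $p\oplus1_m\sim q\oplus 1_m$ over $R$ for some $m$, and hence also over $R'$. So the map is injective. ∎

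The second complement uses an argument going back to Cuntz [Cu]; compare [AGP, §2].

**Corollary 6.** *For the algebra $R$ of §4, the monoid of isomorphism classes of finitely generated projective right modules is $G\sqcup\{0\}$, the group $G$ with a new zero adjoined.*

*Proof.* By Morita equivalence we may work over $S$. Since $S\oplus S\cong S$, a nonzero finitely generated projective module $X$ is isomorphic to $pS$ for a nonzero idempotent $p\in S$. By (2), $X$ maps onto $S$, so it has a direct summand isomorphic to $S$. Hence $X\oplus S^m\cong X$ for all $m$.

Therefore nonzero finitely generated projective modules with the same class in $K_0(S)$ are isomorphic. By Proposition 4, every class is represented by a nonzero module. ∎

For example, taking $(G,u)=(\mathbb Z/n\mathbb Z,1)$ with $n\ge1$ gives a purely infinite simple regular algebra over which all finitely generated projective modules are free. For $i,j\ge1$ it satisfies $R^i\cong R^j$ exactly when $i\equiv j\pmod n$.
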